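\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cF{\mathcal{F}}

\begin{document}
\title[Non-local elliptic equations]{A short proof of the $L_p$-estimates for non-local elliptic equations with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{45K05, 35B45, 42B15}
\keywords{non-local elliptic equations, measurable kernels, Bessel potential spaces, Fourier multipliers.}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim on non-local elliptic operators with kernel $a(y)/|y|^{d+\sigma}$, where $0<\sigma<2$ and $a$ is measurable, bounded between two positive constants, and possibly non-symmetric. At every scale, the symbol of such an operator has more than $d/2$ derivatives in $L_2$, and a geometric series carries this property over to the resolvent. H\"ormander's multiplier theorem then gives the continuity of the operator from $H^\sigma_p$ to $L_p$, the a priori estimate, and the unique solvability, for all $p\in(1,\infty)$ at once.
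\end{abstract}

\maketitle

\section{Introduction}

Generators of pure jump L\'evy processes play the same part among non-local operators as operators with constant coefficients do in the second-order theory. This paper concerns the equation
\begin{equation}\label{eq}
Lu-\lambda u=f\quad\text{in}\,\,\bR^d,
\end{equation}
where $\lambda\ge0$ and
\begin{equation}\label{L}
Lu(x)=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\chi^{(\sigma)}(y)\big)K(y)\,dy.
\end{equation}
Here $\sigma\in(0,2)$, and $\chi^{(\sigma)}$ equals $0$, $1_{B_1}$, or $1$ according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. The kernel is measurable and, for some $0<\nu\le\Lambda<\infty$,
\begin{equation}\label{ell}
(2-\sigma)\nu|y|^{-d-\sigma}\le K(y)\le(2-\sigma)\Lambda|y|^{-d-\sigma}.
\end{equation}

Dong and Kim \cite{DK12} proved that $L$ is continuous from $H_p^\sigma$ to $L_p$ and that \eqref{eq} is uniquely solvable in $H^\sigma_p$ for $\lambda>0$, under a cancellation condition if $\sigma=1$. Earlier results on the continuity required $K$ to be homogeneous and smooth \cite{MP92}, or symmetric \cite{BB07}. The proof in \cite{DK12} starts from a H\"older estimate, obtained by doubling the variables, and improves it by an iteration. Two mean oscillation estimates and the Fefferman--Stein theorem then give the case $p>2$, and duality gives the case $p<2$.

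The theorem has since been recovered as part of more general results. Mikulevicius and Pragarauskas \cite{MP14} and Zhang \cite{Zh13} treated parabolic equations through probabilistic representations of solutions. Mikulevicius and Phonsom \cite{MP19}, whose approach is the closest to ours, verified the hypothesis of the Calder\'on--Zygmund theorem by scaling and estimates of transition densities. Analytic proofs based on mean oscillation estimates and level set arguments are due to Dong and Liu \cite{DL23} and, for singular L\'evy measures, to Dong and Ryu \cite{DR25}. Recently Dong, Jung, and Kim \cite{DJK26} proved the continuity of $L$, even for $x$-dependent kernels, by Littlewood--Paley theory and the vector-valued maximal inequality. For the a priori estimate with $K=K(y)$, both that paper and Ryu's \cite{Ry26} rely on \cite{DL23}. We do not address these more general settings.

Our purpose is to deduce the whole theorem directly from the symbol
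\begin{equation}\label{symbol}
m(\xi)=\int_{\bR^d}\big(e^{iy\cdot\xi}-1-iy\cdot\xi\chi^{(\sigma)}(y)\big)K(y)\,dy.
\end{equation}
This route was set aside in \cite{DK12} because $m$ is not smooth. For instance, if $K(y)=(2+\cos y_1)|y|^{-d-\sigma}$, then $m$ is a constant multiple of
$$
4|\xi|^\sigma+|\xi+e_1|^\sigma+|\xi-e_1|^\sigma-2,
$$
which is not even differentiable at $\pm e_1$ when $\sigma\le1$. However, this function belongs locally to $H_2^s$ for every $s<d/2+\sigma$, and the fractional form of H\"ormander's multiplier theorem asks only for some $s>d/2$.

The same regularity holds for every kernel. The jumps with $|y|<1$ contribute a smooth function to $m$. Those with $|y|\ge1$ contribute an affine function plus the Fourier transform of a function of size $|y|^{-d-\sigma}$, which lies in $H^s_2$ for $s<d/2+\sigma$ by Plancherel's theorem. At large frequencies the smooth part dominates, so $\lambda-m$ can be inverted by a geometric series. By scaling, one annulus of large frequencies is enough. Thus the proof needs no regularity theory for solutions, maximum principle, heat kernel, or stochastic process.

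The ingredients are classical. Separating small and large jumps is standard for L\'evy processes. Inverting a smooth function plus a small remainder in a Banach algebra is the usual device in proofs of Wiener's $1/f$ theorem; see, for instance, \cite{Ne75}. The scaling and the pointwise bounds at the beginning of Section \ref{sec3} also appear in \cite{DK12}. What seems to be new is the observation that $m$ and its resolvent satisfy H\"ormander's condition.

Section \ref{sec2} contains the statement of the theorem and the standard facts that we use. We estimate the symbol in Section \ref{sec3} and prove the theorem in Section \ref{sec4}. The appendix recalls the textbook proof of the multiplier theorem.

\section{Main result}\label{sec2}

\subsection{Function spaces and notation}

Unless indicated otherwise, functions are defined on $\bR^d$. We write $\hat u(\xi)=\cF u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and
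$$
A_R=\{\xi\in\bR^d:R/2\le|\xi|\le2R\}.
$$
The letter $N$ stands for positive constants that may change from line to line. For $1<p<\infty$ and $\gamma\ge0$, the Bessel potential space $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p$ carries the norm and the semi-norm
$$
\|u\|_{H_p^\gamma}=\|(1-\Delta)^{\gamma/2}u\|_{L_p},\qquad
\|u\|_{\dot H_p^\gamma}=\|(-\Delta)^{\gamma/2}u\|_{L_p}.
$$
Recall that $C_0^\infty$ is dense in $H^\sigma_p$ and that $\|u\|_{\dot H^\gamma_p}\le N\|u\|_{H^\sigma_p}$ for $0\le\gamma\le\sigma$; see \cite[Chap.~V]{St70}.

For $d/2<s\le d+1$ we have the familiar product inequalities
\begin{align}
\|vw\|_{H^s_2}&\le N_0\|v\|_{H^s_2}\|w\|_{H^s_2},\label{alg}\\
\|vw\|_{H^s_2}&\le N_0\|v\|_{C^{d+1}}\|w\|_{H^s_2},\label{mod}
\end{align}
where $N_0=N_0(d,s)$. The first follows from Young's inequality and $\|\hat v\|_{L_1}\le N\|v\|_{H^s_2}$. The second follows by interpolating between $s=0$ and $s=d+1$.

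For a bounded function $\Phi$ and $f\in L_2$, set $T_\Phi f=\cF^{-1}(\Phi\hat f)$. We use H\"ormander's theorem \cite{Ho60} in its usual form with fractional smoothness; see \cite{CT77}, \cite[Theorem 8.10]{Du01}, or the appendix.

\begin{theorem}[Multiplier theorem]\label{hor}
Let $1<p<\infty$, $s>d/2$, and $R,C>0$. Let $\Phi$ be a function on $\bR^d\setminus\{0\}$. Suppose that, for each $t>0$, $\Phi(t\,\cdot)$ coincides on $A_R$ with a function whose $H_2^s$ norm is at most $C$. Then $\Phi$ is bounded and
$$
\|T_\Phi f\|_{L_p}\le N(d,s,p,R)\,C\|f\|_{L_p},\quad f\in L_2\cap L_p.
$$
\end{theorem}

The continuous extension of $T_\Phi$ to $L_p$ is again denoted by $T_\Phi$.

\subsection{Main theorem}

For $\sigma=1$, the cancellation condition of \cite{DK12} reads
\begin{equation}\label{canc}
\int_{\partial B_r}yK(y)\,dS_r(y)=0\quad\text{for all}\,\,r>0.
\end{equation}
The following is \cite[Theorem 2.1]{DK12}.

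\begin{theorem}[$L_p$-solvability]\label{main}
Let $p\in(1,\infty)$ and $\sigma\in(0,2)$. Suppose that \eqref{ell} holds, together with \eqref{canc} when $\sigma=1$.
\begin{enumerate}
\item[(i)] The operator $L$ is continuous from $H^\sigma_p$ to $L_p$, and
\begin{equation}\label{cont}
\|Lu\|_{L_p}\le N(d,\Lambda,\sigma,p)\|u\|_{\dot H^\sigma_p}.
\end{equation}
\item[(ii)] There is $N=N(d,\nu,\Lambda,\sigma,p)$ such that, for all $\lambda\ge0$ and $u\in H^\sigma_p$,
\begin{equation}\label{est}
\|u\|_{\dot H_p^\sigma}+\sqrt\lambda\|u\|_{\dot H_p^{\sigma/2}}+\lambda\|u\|_{L_p}\le N\|Lu-\lambda u\|_{L_p}.
\end{equation}
\item[(iii)] If $\lambda>0$ and $f\in L_p$, then \eqref{eq} has exactly one solution in $H^\sigma_p$.
\end{enumerate}
\end{theorem}

As in \cite{DK12}, $L$ is extended from $C_0^\infty$ to $H^\sigma_p$ by continuity. Remark \ref{pv} shows that the extension is still given by the integral \eqref{L}.

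\begin{remark}\label{sign}
The proof of (i) uses only $|K(y)|\le(2-\sigma)\Lambda|y|^{-d-\sigma}$ and, if $\sigma=1$, \eqref{canc}. The proof of (ii) and (iii) uses in addition only the inequality $-\Re m(\xi)\ge\delta|\xi|^\sigma$ for some $\delta>0$. Under these hypotheses the theorem therefore holds, with $\delta$ in place of $\nu$, even if $K$ changes sign or is complex-valued.
\end{remark}

\section{Estimates of the symbol}\label{sec3}

From now on $K$ is as in Theorem \ref{main}, and we fix
$$
s=(d+\sigma)/2.
$$

For $t>0$, the kernel $K_t(y)=t^{-d-\sigma}K(y/t)$ satisfies the same hypotheses as $K$, with the same constants. If $m_t$ is its symbol, then the change of variables $y\to y/t$ in \eqref{symbol} gives
\begin{equation}\label{scal}
m(t\xi)=t^\sigma m_t(\xi).
\end{equation}
When $\sigma=1$, this change turns $1_{B_1}$ into $1_{B_t}$, which does not affect the integral because of \eqref{canc}. We also have
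\begin{equation}\label{size}
|m(\xi)|\le N(d,\Lambda,\sigma)|\xi|^\sigma,\qquad -\Re m(\xi)\ge\delta|\xi|^\sigma,
\end{equation}
where $\delta=(2-\sigma)\nu\int(1-\cos y_1)|y|^{-d-\sigma}\,dy>0$. Indeed, for $|\xi|=1$ both bounds are immediate from \eqref{ell} and \eqref{symbol}, and \eqref{scal} gives the general case.

\begin{lemma}\label{split}
We have $m=g+h$, where $g\in C^\infty(\bR^d)$,
\begin{gather}
\|h\|_{L_\infty}+\|h\|_{H^s_2}\le N,\label{h}\\
|D^\alpha g(\xi)|\le N|\xi|^\sigma\quad\text{for}\,\,|\xi|\ge1,\,\,|\alpha|\le d+1,\label{g}
\end{gather}
and $N=N(d,\Lambda,\sigma)$.
\end{lemma}

\begin{proof}
Set $h(\xi)=\int_{|y|\ge1}e^{iy\cdot\xi}K(y)\,dy$. Then $|h|\le N$ and, by Plancherel's theorem,
$$
\|h\|_{H^s_2}^2=(2\pi)^d\int_{|y|\ge1}(1+|y|^2)^s|K(y)|^2\,dy\le N\int_{|y|\ge1}|y|^{-d-\sigma}\,dy\le N.
$$
This proves \eqref{h}. Together with \eqref{size}, it gives \eqref{g} for $g=m-h$ and $\alpha=0$. Next,
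\begin{align*}
g(\xi)&=\int_{|y|<1}\big(e^{iy\cdot\xi}-1-iy\cdot\xi\,1_{\sigma\ge1}\big)K(y)\,dy\\
&\quad-\int_{|y|\ge1}\big(1+iy\cdot\xi\,1_{\sigma>1}\big)K(y)\,dy.
\end{align*}
The second integral is an affine function of $\xi$ with coefficients bounded by $N$. In the first, any $\xi$-derivative of positive order of the expression in parentheses is bounded by $|y|$ if $\sigma<1$, and by $|y|^2(1+|\xi|)$ if $\sigma\ge1$. We may thus differentiate under the integral sign. For $\alpha\ne0$ we obtain $|D^\alpha g|\le N$ if $\sigma<1$, and $|D^\alpha g|\le N(1+|\xi|)$ if $\sigma\ge1$. In both cases \eqref{g} follows.
\end{proof}

Fix $\zeta\in C_0^\infty(\{1/4<|\xi|<4\})$ with $\zeta=1$ on $A_1$, and put $\zeta_R=\zeta(\cdot/R)$.

\begin{lemma}\label{inv}
There are constants $R\ge4$ and $N$, depending only on $d,\nu,\Lambda,\sigma$, with the following property. For each $\lambda\ge0$, the function $(\lambda-m)^{-1}$ coincides on $A_R$ with a function $G$ such that
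$$
\|G\|_{H^s_2}\le N(1+\lambda)^{-1}.
$$
\end{lemma}

\begin{proof}
Until $R$ is fixed, the constants $N$ are independent of both $R$ and $\lambda$. By \eqref{size} and \eqref{h}, if $R\ge R_0(d,\nu,\Lambda,\sigma)\ge4$, then on the support of $\zeta_R$
$$
|\lambda-g|\ge\Re(\lambda-m)-|h|\ge\lambda+\delta(R/4)^\sigma-\|h\|_{L_\infty}\ge N^{-1}(\lambda+R^\sigma).
$$
By \eqref{g}, on the same set $|D^\alpha g|\le NR^\sigma\le N|\lambda-g|$ for $|\alpha|\le d+1$. The derivatives of $(\lambda-g)^{-1}$ are linear combinations of the products
$$
\frac1{\lambda-g}\cdot\frac{D^{\alpha_1}g}{\lambda-g}\cdots\frac{D^{\alpha_k}g}{\lambda-g}.
$$
Hence the function $q=\zeta_R/(\lambda-g)\in C_0^\infty(B_{4R})$ satisfies
\begin{equation}\label{q}
\|q\|_{C^{d+1}}\le N(\lambda+R^\sigma)^{-1}.
\end{equation}
It follows from \eqref{mod} and \eqref{h} that $\|qh\|_{H^s_2}\le NR^{-\sigma}$.

Now fix $R=R(d,\nu,\Lambda,\sigma)$ so large that $N_0\|qh\|_{H^s_2}\le1/2$. By \eqref{alg} and \eqref{q}, the series
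$$
G=\sum_{j=0}^\infty q\,(qh)^j
$$
converges in $H^s_2$, and
$$
\|G\|_{H^s_2}\le2\|q\|_{H^s_2}\le NR^{d/2}\|q\|_{C^{d+1}}\le N(1+\lambda)^{-1}.
$$
Finally, $(1-qh)G=q$. On $A_R$ we have $(\lambda-g)q=1$, so multiplying by $\lambda-g$ gives $(\lambda-g-h)G=1$ there.
\end{proof}

\begin{corollary}\label{mult}
For $\lambda>0$ and $\theta\in\{0,1/2,1\}$, let
$$
M(\xi)=\frac{m(\xi)}{|\xi|^\sigma},\qquad M_\theta(\xi)=\frac{\lambda^{1-\theta}|\xi|^{\theta\sigma}}{\lambda-m(\xi)}.
$$
Then, for $1<p<\infty$,
$$
\|T_M\|_{L_p\to L_p}\le N(d,\Lambda,\sigma,p),\qquad\|T_{M_\theta}\|_{L_p\to L_p}\le N(d,\nu,\Lambda,\sigma,p).
$$
\end{corollary}

\begin{proof}
By \eqref{scal}, $M(t\,\cdot)$ and $M_\theta(t\,\cdot)$ are the functions $M$ and $M_\theta$ formed with $(K_t,t^{-\sigma}\lambda)$ in place of $(K,\lambda)$. So it suffices to check the hypothesis of Theorem \ref{hor} for $t=1$, uniformly in $K$ and $\lambda$.

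On $A_4$ we have $M=\zeta_4|\xi|^{-\sigma}(g+h)$. The $H^s_2$ norm of the right-hand side is at most $N(d,\Lambda,\sigma)$ by Lemma \ref{split} and \eqref{mod}.

With $R$ and $G$ from Lemma \ref{inv}, on $A_R$ we have $M_\theta=\lambda^{1-\theta}\zeta_R|\xi|^{\theta\sigma}G$. By \eqref{mod}, the $H_2^s$ norm of the right-hand side is at most $N\lambda^{1-\theta}/(1+\lambda)\le N$.
\end{proof}

\section{$L_p$-estimate}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $u\in C_0^\infty$. By Taylor's formula, the integral \eqref{L} converges absolutely in $L_1\cap L_\infty$, and Fubini's theorem gives $\widehat{Lu}=m\hat u$. In other words,
\begin{equation}\label{rep}
Lu=T_M(-\Delta)^{\sigma/2}u.
\end{equation}
Corollary \ref{mult} now yields \eqref{cont}. Hence $L$ has a unique continuous extension to $H^\sigma_p$, for which \eqref{cont} and \eqref{rep} remain valid.

(ii) Let $\lambda>0$ and $u\in C_0^\infty$. Taking Fourier transforms, we see that
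$$
\lambda^{1-\theta}(-\Delta)^{\theta\sigma/2}u=T_{M_\theta}(\lambda u-Lu),\quad\theta=0,\,1/2,\,1.
$$
Thus \eqref{est} follows from Corollary \ref{mult}. Both sides of \eqref{est} are continuous on $H^\sigma_p$, so it holds for all $u\in H^\sigma_p$. As $N$ is independent of $\lambda$, letting $\lambda\searrow0$ covers $\lambda=0$.

(iii) Let $\lambda>0$. For $f\in C_0^\infty$, set $u=-\lambda^{-1}T_{M_0}f$, that is, $\hat u=\hat f/(m-\lambda)$. Then
$$
(1-\Delta)^{\sigma/2}u=-\lambda^{-1}T_{M_0}(1-\Delta)^{\sigma/2}f\in L_2\cap L_p.
$$
Therefore $u\in H^\sigma_2\cap H^\sigma_p$, and \eqref{rep} gives $\widehat{Lu}=m\hat u$. Hence $Lu-\lambda u=f$, which shows that $L-\lambda:H^\sigma_p\to L_p$ has dense range. Since $\|u\|_{L_p}+\|u\|_{\dot H^\sigma_p}$ is an equivalent norm on $H^\sigma_p$ (see \cite[Chap.~V, \S3]{St70}), the estimate \eqref{est} shows that $L-\lambda$ is injective and has closed range. It is thus a bijection.
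\end{proof}

\begin{remark}\label{pv}
Let $L^\varepsilon$ be the operator \eqref{L} with kernel $K1_{|y|>\varepsilon}$. For $u\in H^\sigma_p$, the integral defining $L^\varepsilon u$ converges absolutely in $L_p$ and depends continuously on $u$, because $H_p^\sigma\subset W^1_p$ when $\sigma\ge1$. By Remark \ref{sign}, the operators $L^\varepsilon$ satisfy \eqref{cont} uniformly in $\varepsilon$. As $\varepsilon\searrow0$, we have $L^\varepsilon u\to Lu$ in $L_p$ for $u\in C_0^\infty$, and hence for every $u\in H^\sigma_p$.
\end{remark}

\appendix
\section{The multiplier theorem}

For completeness we recall the standard derivation of Theorem \ref{hor} from the Calder\'on--Zygmund theorem \cite[Chap.~II, \S\S2--3]{St70}. The latter states that if $k\in L_2$, $|\hat k|\le B$, and
\begin{equation}\label{cz}
\int_{|x|\ge2|z|}|k(x-z)-k(x)|\,dx\le B\quad\text{for all}\,\,z\ne0,
\end{equation}
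then $\|k*f\|_{L_p}\le N(d,p)B\|f\|_{L_p}$ for $1<p<\infty$.

After a dilation and a normalization we may assume that $R=C=1$. By the Sobolev embedding, $|\Phi|\le N$. Take $\psi\in C_0^\infty$ supported in $A_1$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\xi)=1$ for $\xi\ne0$, and set $k_j=\cF^{-1}(\psi\,\Phi(2^j\cdot))$. The $H^s_2$ norms of $\hat k_j$ and $\xi\hat k_j$ are bounded uniformly in $j$. Hence the Cauchy--Schwarz inequality and Plancherel's theorem give
$$
\|k_j\|_{L_1}+\|\nabla k_j\|_{L_1}\le N,\qquad\int_{|x|\ge r}|k_j|\,dx\le Nr^{d/2-s}\quad(r>0).
$$
For the kernel $k^{(n)}(x)=\sum_{|j|\le n}2^{jd}k_j(2^jx)$, the integral in \eqref{cz} is therefore at most
$$
N\sum_{j\in\mathbb Z}\min\big\{2^j|z|,\,(2^j|z|)^{d/2-s}\big\}\le N.
$$
The functions $\cF k^{(n)}=\Phi\sum_{|j|\le n}\psi(2^{-j}\cdot)$ are uniformly bounded and tend to $\Phi$ away from the origin. Thus, for $f\in L_2\cap L_p$, we have $\|k^{(n)}*f\|_{L_p}\le N\|f\|_{L_p}$ and $k^{(n)}*f\to T_\Phi f$ in $L_2$. Fatou's lemma along a subsequence finishes the proof.

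\end{document}
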